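\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\cutmim}{cutmim}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip\noindent}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.} }

\title{Mim-width of Triangle-Free Graphs with\\ No Induced Seven-Vertex Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(K_r,P_t)$-free if it contains neither a clique on $r$ vertices nor an induced path on $t$ vertices. Whether the class of $(K_r,P_t)$-free graphs has bounded mim-width was known for every pair $(r,t)$ other than $(3,7)$, and this last case was open even for bipartite graphs. We settle it by proving that
\begin{enumerate}[(i)]
\item every $P_7$-free bipartite graph has mim-width at most~$4$, and
\item the class of $(K_3,P_7)$-free graphs has bounded mim-width.
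\end{enumerate}
In both cases a decomposition of bounded width can be found in polynomial time. Hence $(K_r,P_t)$-free graphs have bounded mim-width if and only if $r\leq 2$, or $t\leq 5$, or $r=3$ and $t\leq 7$. It also follows that problems such as {\sc Dominating Set}, {\sc Weighted Independent Dominating Set} and {\sc Induced Matching} are polynomial-time solvable for $(K_3,P_7)$-free graphs.
\end{abstract}

\section{Introduction}

Mim-width, introduced by Vatshelle~\cite{Va12}, measures how well a graph can be decomposed along cuts that are crossed by no large induced matching. Every class of bounded clique-width has bounded mim-width, and interval graphs show that the converse fails. Brettell, Horsfield, Munaro, Paesani and Paulusma~\cite{BHMPP22} began a systematic study of mim-width for classes defined by two forbidden induced subgraphs. A basic instance of their classification problem is the following.

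\smallskip\noindent
{\em For which $r$ and $t$ is the mim-width of $(K_r,P_t)$-free graphs bounded?}

\smallskip\noindent
It is bounded for $(K_r,P_5)$-free graphs for every~$r$~\cite{BHMP22}, and for $(K_3,P_6)$-free graphs, which even have bounded clique-width~\cite{BKM06}. It is unbounded for $(K_4,P_6)$-free graphs and for $P_8$-free bipartite graphs~\cite{BHMPP22} (see also~\cite{BCM15}). This leaves exactly one case, that of $(K_3,P_7)$-free graphs. Clique-width cannot settle it, since it is already unbounded for $P_7$-free bipartite graphs~\cite{LV08}. We show that the mim-width is bounded in this case.

\topic{Algorithmic Motivation}
The mim-width of a class is {\em bounded and quickly computable} if a decomposition of constant width can be found in polynomial time for each of its graphs. A large family of domination, partitioning and connectivity problems is polynomial-time solvable on every such class~\cite{BV13,BDJ23,BK21,BTV13}. For $(K_3,P_7)$-free graphs, separate algorithms have been designed for $3$-{\sc Colouring}~\cite{BCGMSSZ21}, for {\sc Weighted Independent Set}~\cite{BM18} and, under any bound on the clique number, for finding large sparse induced subgraphs~\cite{CCKPR24}. Brandst\"adt and Mosca~\cite{BM18} remarked that their method would extend to independent domination and induced matchings if these could be handled on $P_7$-free bipartite graphs.

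\topic{Our Results}
After giving some basic lemmas in Section~\ref{s-prelim}, we prove in Section~\ref{s-bip} that $P_7$-free bipartite graphs have mim-width at most~$4$. We then turn to graphs that contain a $5$-cycle. In Section~\ref{s-strong} we single out the edges that lie in long, homogeneous induced matchings, and we call them strong. By Ramsey's Theorem, the other edges contribute only a constant to the width of any cut. We show that two adjacent strong edges attach to the $5$-cycle in compatible ways unless they form what we call a twisted path. Twisted paths are analysed in Section~\ref{s-twisted}. In Section~\ref{s-class} we deduce that each large component formed by the strong edges induces a bipartite graph once its leaves are removed. This yields our main theorem and completes the classification. The reduction uses the compactness theorem, so our bound is explicit only in the bipartite case. Algorithmic consequences are given in Section~\ref{s-alg}.

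\topic{Related Work}
The closest structural work is that of Lozin and Zamaraev~\cite{LZ17}, who introduced chain decompositions in order to count $P_7$-free bipartite graphs. The layers in Section~\ref{s-bip} are theirs. A single chain decomposition gives a cut of small width, but such cuts may accumulate under recursion. We use the layers instead to find a piece of the graph that can be removed and put back without increasing the width.

Partitioning a triangle-free graph by neighbourhoods on a $5$-cycle, with the bipartite case treated separately, is an established technique for bounding clique-width; see Dabrowski, Lozin, Raman and Ries~\cite{DLRR12} and Dabrowski and Paulusma~\cite{DP16}. The same partition was applied to $(K_3,P_7)$-free graphs in~\cite{BCGMSSZ21}. Indiscernible sequences, which underlie our strong edges, are a standard tool of model theory and were used for other graph problems in, for example,~\cite{DMST23}. Further cases of the classification for two forbidden induced subgraphs were solved by Munaro and Yang~\cite{MY23}.

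\section{Preliminaries}\label{s-prelim}

Graphs are simple and, unless stated otherwise, finite. A set of vertices is called connected or bipartite if the subgraph it induces is. Two disjoint sets are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. For a set~$S$, let $N[S]$ consist of $S$ and all vertices with a neighbour in~$S$. Two vertices are {\em twins} if they have the same neighbourhood. An {\em induced matching} is a set of pairwise anticomplete edges, and a $2P_2$ is an induced matching with two edges.

We write paths as tuples. When we say that a tuple is a $P_4$ or a $P_7$, we mean that it is an induced path. Its non-edges will always follow from the stated adjacencies and the fact that, in a triangle-free graph, vertices with a common neighbour are non-adjacent.

A {\em decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of~$G$. The set of leaves below a node is a {\em cluster}. For $X\subseteq V(G)$, let $\cutmim(X)$ be the maximum size of an induced matching in the bipartite graph formed by the edges between $X$ and $V(G)\setminus X$. The {\em width} of a decomposition is the maximum of $\cutmim(X)$ over its clusters, and the {\em mim-width} of $G$ is the minimum width of a decomposition.

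Decompositions of the components of a graph can be combined without increasing the width. If $v$ and $v'$ are twins, a decomposition of $G-v$ of width at most $k\geq 1$ gives one of $G$ by replacing the leaf $v'$ with the cluster $\{v,v'\}$. It therefore suffices to consider connected graphs without twins.

A vertex $v\notin K$ is {\em mixed} on a set $K$ if it is an end of a $P_4$ whose other three vertices are in~$K$. In that case $K$ contains an edge anticomplete to~$v$.

\begin{lemma}\label{l-mixed}
Let $G$ be a $(K_3,P_7)$-free graph, possibly infinite.
\begin{enumerate}[(i)]
\item Let $K$ be connected with $|K|\geq 2$. If $v\notin K$ has a neighbour in $K$ and is not mixed on~$K$, then $K$ is bipartite and $N(v)\cap K$ is one of its colour classes.
\item No vertex is mixed on two anticomplete sets.
\item If $G$ is connected, then no two connected non-bipartite sets are anticomplete.
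\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $N(v)\cap K$ is independent. If $K\setminus N(v)$ is not, then by connectivity it contains an edge $yy'$ such that $y$ has a neighbour $x\in N(v)\cap K$, and $(v,x,y,y')$ is a~$P_4$. For (ii), the two paths would form a~$P_7$. For (iii), take a shortest path from the first set to the second, and let $v$ be its penultimate vertex. Add the vertices before $v$ to the first set. By~(i), $v$ is now mixed on two anticomplete sets.\qed
\end{proof}

The {\em bipartite complement} of a bipartite graph with colour classes $U$ and $W$ is obtained by exchanging edges and non-edges between $U$ and~$W$. The graphs $P_7$ and $2P_2$ are isomorphic to their bipartite complements. We need the following form of~\cite[Lemma~8]{LZ17}.

\begin{lemma}[\cite{LZ17}]\label{l-lz}
Every $P_7$-free bipartite graph $G$ on at least three vertices has two vertices of the same colour that have no common neighbour in $G$ or have no common neighbour in the bipartite complement of~$G$.
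\end{lemma}

The next lemma is also known (see~\cite{BCGMSSZ21}); we include the short proof.

\begin{lemma}\label{l-c7}
A connected $(K_3,P_7)$-free graph with no twins and no $5$-cycle is bipartite or is the cycle~$C_7$.
\end{lemma}

\begin{proof}
If the graph is not bipartite, it has an induced $7$-cycle~$C$. A vertex $v$ with a neighbour on $C$ has exactly two, at distance~$2$ on~$C$, as otherwise there is a $P_7$, a triangle or a $5$-cycle. So $v$ can replace some vertex $c$ of $C$ to give an induced $7$-cycle~$C'$. Applying the same observation to $C'$ shows that every vertex has zero or two neighbours on each of $C$ and~$C'$. Hence $N(v)=N(c)$, so $v=c$.\qed
\end{proof}

\section{Bounding the Mim-width of $P_7$-Free Bipartite Graphs}\label{s-bip}

In this section $G$ is a $P_7$-free bipartite graph with colour classes $U$ and~$W$. A vertex {\em splits} a set of vertices of the opposite colour if it has both a neighbour and a non-neighbour in it. A set $B$ is a {\em bimodule}~\cite{FHMV04} if no vertex outside $B$ splits $B\cap U$ or $B\cap W$. We call $B$ {\em tight} if each of $B\cap U$ and $B\cap W$ has at least two vertices and is connected under the relation of lying in a common $2P_2$ of~$G[B]$. Every vertex of a tight set splits the opposite colour class of that set. These notions are unchanged by bipartite complementation.

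A {\em tight partition} of $G$ is a partition of $V(G)$ into {\em parts}, each of which is a single vertex or a tight bimodule. A {\em cell} is a non-empty intersection of a part with $U$ or with~$W$, and a {\em cross edge} is an edge with ends in different parts. Cells of different parts are complete or anticomplete. It follows that, both in $G$ and in its bipartite complement, the vertices with a neighbour in a given cell form a union of cells.

Let $B\neq V(G)$ be a bimodule that is a union of parts. We call $B$ {\em reducible} if one of the following holds, possibly after exchanging $U$ and~$W$.
\begin{enumerate}[(R1)]
\item $B$ is tight and contains at least two parts.
\item $B\cap U\neq\emptyset$, and every induced matching of cross edges that has an edge from $B\cap U$ to $W\setminus B$ and no edge inside $B$ has at most two edges.
\end{enumerate}
Note that (R2) holds if $B\cap U$ is non-empty and is anticomplete or complete to $W\setminus B$. In the second case, all other edges of such a matching join $B\cap W$ to $U\setminus B$, and there is at most one of these because $B$ is a bimodule.

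\begin{lemma}\label{l-reducible}
Given a tight partition of $G$ with at least three parts, we can find a reducible set in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-lz}, we may assume that two vertices $u,u'\in U$ have no common neighbour in~$G_1$, where $G_1$ is $G$ or its bipartite complement. For $t\geq 1$, let $G_{t+1}$ be the bipartite complement of~$G_t$. Until the end of the proof of Claim~1, adjacency refers to~$G_1$. We may assume that every cell in $U$ has a neighbour outside its part, as otherwise that part satisfies~(R2).

Call a set {\em closed} if it is a connected union of cells, meets~$U$, and contains all neighbours of its vertices in~$U$. Disjoint closed sets are anticomplete, and $N[S]$ is closed for every cell $S\subseteq U$. Let $F_1$ and $F_2$ be the sets $N[S]$ for the cells $S$ containing $u$ and~$u'$, respectively. These two cells are different, by our assumption. A cell of $W$ in $F_1\cap F_2$ would be complete to one of $u,u'$ and contain a neighbour of the other. So $F_1$ and $F_2$ are disjoint.

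We apply the following steps for as long as possible, where $S$ and $S'$ are cells in $U\setminus(F_1\cup F_2)$.
\begin{enumerate}
\item If $N[S]$ meets exactly one of $F_1,F_2$, add $N[S]$ to that set.
\item If $N[S]$ meets both, and $N[S']$ is disjoint from $F_1\cup F_2\cup N[S]$, replace the pair by $(F_1\cup F_2\cup N[S],\,N[S'])$.
\end{enumerate}
Each step enlarges $F_1\cup F_2$ and keeps the two sets closed and disjoint.

Suppose that no vertex is mixed on~$F_i$ for some~$i$. Then $F_i$ is a bimodule by Lemma~\ref{l-mixed}(i). It is a union of parts, as each cell of a tight part is split by the vertices of the other cell. So it satisfies~(R2). Hence we may assume that, for $i=1,2$, some vertex $q_i\in U\setminus(F_1\cup F_2)$ is mixed on~$F_i$.

\clm{1}{Every vertex of $U\setminus(F_1\cup F_2)$ has neighbours in both $F_1$ and~$F_2$.}
By Step~1, such a vertex has neighbours in both sets or in neither. Suppose that a cell $S'$ has neighbours in neither. By Step~2, $q_1$ and $q_2$ have neighbours in~$N[S']$. By Lemma~\ref{l-mixed}, both are adjacent to every vertex $w\in N[S']\cap W$, and $q_i$ is complete to $F_{3-i}\cap W$. Let $u_iw_i$ be an edge of $F_i$ anticomplete to~$q_i$, with $w_i\in W$. Then $(u_1,w_1,q_2,w,q_1,w_2,u_2)$ is a~$P_7$. This proves Claim~1.

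\medskip
We now define {\em layers}, as in~\cite{LZ17}. Let $X_1=F_1\cap U$ and $Y_1=F_2\cap U$. Among the vertices in no layer of index at most~$t$, let $X_{t+1}$ consist of those adjacent in $G_t$ to a vertex of~$X_t$, and let $Y_{t+1}$ consist of those adjacent in $G_t$ to a vertex of~$Y_t$. Every layer is a union of cells. We have $X_2=F_1\cap W$, $Y_2=F_2\cap W$, $q_1\in X_3$ and $q_2\in Y_3$.

\clm{2}{$X_t\cap Y_t=\emptyset$ for all~$t$.}
This is clear for $t\leq 2$. By Claim~1, a vertex of $X_3\cap Y_3$ would be mixed on both $F_1$ and $F_2$ in~$G_1$. Let $t\geq 3$, assume the claim up to~$t$, and suppose that $v\in X_{t+1}\cap Y_{t+1}$. Put $x_{t+1}=y_{t+1}=v$. For $i=t,t-1,t-2$, choose $x_i\in X_i$ and $y_i\in Y_i$ adjacent in $G_i$ to $x_{i+1}$ and~$y_{i+1}$, respectively. By the definition of the layers,
\[(x_t,\ x_{t-1},\ y_{t-2},\ v,\ x_{t-2},\ y_{t-1},\ y_t)\]
is a $P_7$ in~$G_{t-1}$. This proves Claim~2.

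\medskip
By Claim~2 and the definition, $X_t$ can be split only by vertices of the {\em neighbouring} layers $X_{t-1}$ and~$X_{t+1}$, and similarly for~$Y_t$. By symmetry, assume that $X_t\neq\emptyset$ whenever $Y_t\neq\emptyset$.

\clm{3}{Let $Z$ be $X_1$, $X_2$ or some~$Y_t$. If a $2P_2$ has two vertices in~$Z$, then its other two vertices lie in the same neighbouring layer of~$Z$.}
The other two vertices split~$Z$, so they lie in neighbouring layers. Suppose that $Z=Y_t$ and that they are $p\in Y_{t-1}$ and $q\in Y_{t+1}$. Let $py$ and $qy'$ be the two edges induced by the four vertices in~$G_{t-1}$. Choose $x_{t+1}\in X_{t+1}$ and then, for $i=t,t-1$, a vertex $x_i\in X_i$ adjacent in $G_i$ to~$x_{i+1}$. Then
\[(x_{t-1},\ x_t,\ q,\ y',\ x_{t+1},\ y,\ p)\]
is a $P_7$ in~$G_{t-1}$. Since $Y_3\neq\emptyset$, the same argument applies to~$X_2$. This proves Claim~3.

\clm{4}{We may assume that every $2P_2$ with two vertices in one of $X_1,Y_1,Y_2,Y_3$ lies inside a part.}
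Such a $2P_2$ is a tight set $B\subseteq Z\cup Z'$, where $Z$ and $Z'$ are neighbouring layers to which Claim~3 applies. We enlarge $B$ in two ways, keeping it tight and inside $Z\cup Z'$. The roles of $Z$ and $Z'$ are symmetric.

First suppose that $v\notin B$ splits $B\cap Z$. By tightness, $B$ contains a $2P_2$ with edges $yp,y'p'$ such that $y,y'\in Z$ and $v$ is adjacent to $y$ but not to~$y'$. Then $yv,y'p'$ is a~$2P_2$. So $v\in Z'$ by Claim~3, and $B\cup\{v\}$ is tight.

Next suppose that a part $A\not\subseteq B$ contains a vertex $y\in B\cap Z$. Let $S\subseteq Z$ be the cell of $y$ and let $S'$ be the other cell of~$A$. Take a $2P_2$ in $B$ with edges $yp,y'p'$, where $y'\in Z$. If $p$ or $p'$ is in~$S'$, then $S'\subseteq Z'$ and $A\cup B$ is tight. Otherwise $p$ is complete to $S$ and $p'$ is anticomplete to~$S$, so $y'\notin S$. Choose a neighbour $q\in S'$ of $y$ and a non-neighbour $y''\in S$ of~$q$. If $y'q$ is an edge, then $y''p,y'q$ is a~$2P_2$. If it is not, then $yq,y'p'$ is a~$2P_2$. In both cases $q\in Z'$ by Claim~3, so again $S'\subseteq Z'$ and $A\cup B$ is tight.

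When neither step applies, $B$ is a tight bimodule and a union of parts. Either it is a single part or it satisfies~(R1). This proves Claim~4.

\medskip
Let $M$ be an induced matching of cross edges of $G$ that contains an edge $yw$ with $y\in Y_1$. By Claim~4, each of $X_1,Y_1,Y_2,Y_3$ meets at most one edge of~$M$. If $G=G_2$, then all non-neighbours of $y$ in $W$ lie in~$Y_2$, so $|M|\leq 2$. If $G=G_1$, then $w\in Y_2$, and all non-neighbours of $w$ in $U$ lie in $X_1\cup Y_1\cup Y_3$. An edge that meets $X_1$ has its other end in~$X_2$, which is complete to~$Y_3$. So $M$ does not meet both $X_1$ and~$Y_3$, and again $|M|\leq 2$. Hence every part that meets $Y_1$ satisfies~(R2).\qed
\end{proof}

\begin{theorem}\label{t-bip}
Every $P_7$-free bipartite graph has a decomposition of width at most~$4$, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Say that an induced matching of $G$ {\em crosses} a set $X$ if its ends of one colour are all in $X$ and its ends of the other colour are all outside~$X$. Call $X$ {\em good} if no induced matching with three edges crosses it. An induced matching in the graph of the cut defined by $X$ is the union of two induced matchings of $G$ that cross~$X$. So $\cutmim(X)\leq 4$ for every good set~$X$.

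We show that for every tight partition $\mathcal P$ there is a rooted binary tree whose leaves are the parts and whose clusters, viewed as sets of vertices, are good. The partition into single vertices then gives the theorem. We use induction on $|V(G)|+|\mathcal P|$. Bimodules are good, which deals with $|\mathcal P|\leq 2$. Otherwise, let $B$ be a reducible set given by Lemma~\ref{l-reducible}.

By induction, there is a tree $T_B$ for $G[B]$ and the parts inside~$B$. Its clusters are good in~$G$. Indeed, if a matching crosses $X\subseteq B$ and has an end outside~$B$, then this end is adjacent to all ends in~$X$, so the matching has only one edge.

If (R1) holds, we merge the parts inside $B$ into one, apply induction, and replace the leaf $B$ by~$T_B$. Suppose that (R2) holds. If $B\subseteq U$, we apply induction to $G-B$ and join the resulting tree to $T_B$ at a new root. Otherwise we delete all of $B$ except one vertex $w\in B\cap W$, make $\{w\}$ a part, apply induction, and replace the leaf $w$ by~$T_B$.

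In the last two cases, let $X$ be a cluster that does not come from~$T_B$, and let $M$ cross~$X$. As $X$ is a union of parts that contains or avoids~$B$, the matching $M$ consists of cross edges and has no edge inside~$B$. If $M$ meets $B\cap U$, then $|M|\leq 2$ by~(R2). Otherwise $M$ has at most one end in the bimodule~$B$, and any such end can be replaced by~$w$. Then $|M|\leq 2$ by induction.

If $|\mathcal P|=p$ and $B$ contains $p'<p$ parts, then the two recursive calls have $p'$ and at most $p-p'+1$ parts. So there are at most $|V(G)|$ calls with $p'\geq 2$ in total. When $p'=1$, the first call is trivial and the second has fewer vertices. Hence the running time is polynomial.\qed
\end{proof}

\section{Strong Edges in Graphs with a $5$-Cycle}\label{s-strong}

A {\em pointed graph} is a connected $(K_3,P_7)$-free graph~$G$ without twins, possibly infinite, with a distinguished cycle $C=(c_0,\ldots,c_4)$. Indices on $C$ are taken modulo~$5$. Put $\tau(v)=N(v)\cap C$. Then $V(G)$ is partitioned into the sets
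\begin{gather*}
R=\{v \mid \tau(v)=\emptyset\},\qquad T_i=\{v\mid \tau(v)=\{c_i\}\},\\
D_i=\{v\mid \tau(v)=\{c_{i-1},c_{i+1}\}\}.
\end{gather*}
By Lemma~\ref{l-mixed}, the set $R$ is bipartite and no vertex outside $R$ is mixed on~$R$. Adjacent vertices have no common neighbour on~$C$. So the edges of $G$ are partitioned into the following $21$ {\em classes}, where $0\leq i\leq 4$:
\begin{enumerate}[(E1)]
\item the edges between $T_i\cup D_{i-1}$ and $T_{i+2}\cup D_{i+3}$;
\item the edges between $R\cup T_i$ and $D_i$;
\item the edges between $T_i$ and $T_{i+1}$;
\item the edges between $R$ and $T_i$;
\item the edges inside $R$.
\end{enumerate}

To avoid nested applications of Ramsey's Theorem, we use some elementary model theory, for which we refer to~\cite{TZ12}. Formulas are first-order, in the language with adjacency and constants $c_0,\ldots,c_4$. Connected $P_7$-free graphs have diameter at most~$5$, so pointed graphs are the models of a first-order theory. {\em In this section and the next, $G$ is an $\aleph_1$-saturated pointed graph.} Thus a set of formulas with countably many variables and parameters can be satisfied in $G$ whenever each of its finite subsets can. We return to finite graphs in Section~\ref{s-class}.

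An {\em array} on a finite set $S\subseteq V(G)$ is an indiscernible sequence of tuples $(p^i)_{p\in S}$, indexed by $i\in\mathbb Z$, with $p^0=p$ for all $p\in S$. Here {\em indiscernible} means that all increasing subsequences of the same length satisfy the same formulas. The vertices of $S$ are the {\em members} of the array. Two arrays on $S$ are {\em equivalent} if they satisfy the same formulas.

A vertex $w$ is {\em uniform} if, for every member~$p$, its adjacency to $p^i$ depends only on whether $i$ is negative, zero or positive. All members are uniform. A uniform vertex {\em sees $p$ on the left} if it is adjacent to~$p^{-1}$, and {\em on the right} if it is adjacent to~$p^1$. It {\em sees} $p$ if it does so on some side. For members $p,q$ and $i<j$,
\[p^jq^i\in E(G)\iff p\text{ sees }q\text{ on the left}\iff q\text{ sees }p\text{ on the right}.\]
We have $\tau(p^i)=\tau(p)$ for all~$i$. No member sees itself, as $G$ is triangle-free. Reversing an array exchanges left and right.

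\begin{lemma}\label{l-extend}
\begin{enumerate}[(i)]
\item Given an array on $S$ and a finite set~$S'$, there is an array on $S\cup S'$ whose restriction to $S$ is equivalent to the given one. Moreover, every vertex of $S'$ that was uniform sees the same members of~$S$, on the same sides, as before.
\item Any two arrays $(p^i)$ and $(q_j)$ can be replaced by equivalent arrays such that the adjacency of $p^i$ and $q_j$ depends only on $p$, $q$ and the signs of $i$ and~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), denote the tuples of the array by~$t^i$, and let the tuple $w$ list~$S'$. Pass to a subsequence that contains~$t^0$, is infinite in both directions, and makes all vertices of $S'$ uniform. By indiscernibility and saturation, for each $j$ there is a tuple $w^j$ such that $(w^j,(t^{i+j})_{i})$ satisfies the same formulas as $(w,(t^i)_{i})$. By Ramsey's Theorem and saturation, there is an indiscernible sequence that satisfies every formula that holds for all increasing subsequences of $(t^j,w^j)_{j}$. Its terms satisfy the same formulas as $(t^0,w)$, so by saturation we may take its term of index $0$ to be $(t^0,w)$.

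For (ii), the pigeonhole principle and the bipartite Ramsey Theorem give finite subsequences of the two arrays that have the required property, contain the terms of index~$0$, and are arbitrarily long on both sides. Now apply saturation.\qed
\end{proof}

We refer to (i) as {\em adding} $S'$ to the array, and call the result an {\em extension}. Arrays as in (ii) are {\em mutually uniform}.

A connected set $K$ of at least two members is {\em free} if no vertex of $K$ sees a vertex of~$K$. Its copies $K^i=\{p^i\mid p\in K\}$ are then pairwise anticomplete. Hence $K$ is disjoint from $C$ and, by Lemma~\ref{l-mixed}(iii), bipartite. An edge of $G$ is {\em strong} if it is free in some array.

\begin{lemma}\label{l-edge}
Let $ab$ be a free edge of an array, and let $p$ and $q$ be members.
\begin{enumerate}[(i)]
\item If $p$ is anticomplete to $\{a,b\}$, then there is at most one side on which it sees $a$ or~$b$.
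\item Suppose that $p$ sees $a$ on the left and sees neither $a$ nor $b$ on the right, while $q$ sees $a$ or $b$ on the right and neither on the left. Then $q$ is not adjacent to $a$ and does not see~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $p^1$ and $p^2$ have a common neighbour $w\in\{a^3,b^3\}$. The path $(p^2,w,p^1)$ extends to a $P_7$ by the edge $a^1b^1$ at one end and the edge $a^2b^2$ at the other. If (ii) fails, then $p^3$ and $q^1$ have a common neighbour $w\in\{a^1,a^2\}$. The path $(p^3,w,q^1)$ extends to a $P_7$ by the edges $a^0b^0$ and~$a^4b^4$.\qed
\end{proof}

\begin{lemma}\label{l-free}
Let $K$ be a free set of an array, and let $p\notin K$ be a member.
\begin{enumerate}[(i)]
\item On each side, $p$ sees no vertex of $K$ or exactly one colour class of~$K$.
\item If $p$ is mixed on $K$ and sees a vertex of~$K$, then it does so on only one side, $K\cup\{p\}$ is bipartite, and the colour class seen by $p$ contains $N(p)\cap K$.
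\item If $K$ is a path $(s,m,s')$ and $p$ is adjacent to $s$ but not to~$s'$, then every vertex adjacent to $m^1$, $m^2$ and $m^3$ is adjacent to one of $p^1,p^2,p^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ were mixed on $K^i$ for some $i\neq 0$, it would also be mixed on~$K^{2i}$. So (i) follows from Lemma~\ref{l-mixed}.

For (ii), $K$ contains an edge anticomplete to~$p$. By (i) and Lemma~\ref{l-edge}(i), $p$ sees vertices of $K$ on only one side, say the left. Then $K^{-1}\cup\{p^{-1}\}$ is connected and anticomplete to~$K$. By Lemma~\ref{l-mixed}, this set is bipartite and the neighbours of $p$ in it form a colour class. This is the class that does not contain~$p^{-1}$.

For (iii), suppose that a vertex $h$ is a counterexample. If $p$ sees no vertex of~$K$, then $(p^1,s^1,m^1,h,m^2,s^2,p^2)$ is a~$P_7$. Otherwise, by~(ii) and symmetry, $p$ sees $s$ only on the left and does not see~$m$. Then $(m^3,h,m^2,s^2,p^2,s^1,p^1)$ is a~$P_7$.\qed
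\end{proof}

\begin{lemma}\label{l-c5}
No $5$-cycle of $G$ contains a three-vertex path that is free in some array.
\end{lemma}

\begin{proof}
Let $K=(s,m,s')$ be free and let $(s,m,s',p,q)$ be a cycle. Add $p$ and $q$ to the array; both are mixed on~$K$. Suppose that $p$ sees no vertex of~$K$. Then $K\cup\{p\}$ is free, and $q$ sees none of its vertices by Lemma~\ref{l-free}(ii). So the whole cycle is free, although free sets are bipartite. By Lemma~\ref{l-free}(ii) and symmetry, each of $p,q$ therefore sees $s$ on exactly one side and does not see~$m$. If the sides are equal, there is a triangle. If they differ, we contradict Lemma~\ref{l-edge}(ii) for the edge~$sm$.\qed
\end{proof}

\begin{lemma}\label{l-types}
\begin{enumerate}[(i)]
\item If $(a,b,x)$ is a free path, then $\tau(a)=\tau(x)$.
\item If $(b,a,b')$ is a free path and a member $x$ is adjacent to $b$ but not to~$b'$, then $ab$ and $bx$ are in the same class.
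\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a vertex of $C$ adjacent to exactly one of $a,x$ would be mixed on every copy of the path.

For (ii), by~(i) we may assume that $x$ sees one of $a,b$. By Lemma~\ref{l-free}(ii) and symmetry, $x$ sees $b$ only on the left and does not see~$a$. Lemma~\ref{l-free}(iii) gives $\tau(a)\subseteq\tau(x)$. We are done if equality holds, so let $c_0\in\tau(x)\setminus\tau(a)$. Every $c\in\tau(x)\setminus\tau(a)$ is adjacent to every $c'\in\tau(b)$, since otherwise $(x^1,c,x^2,b^2,c',b^3,a^3)$ is a~$P_7$. In particular, $\tau(b)\subseteq\{c_1,c_4\}$. Moreover, $x$ is mixed on $\{b,a,b'\}$, and $\tau(b')=\tau(b)$ by~(i). So, by Lemma~\ref{l-mixed}(ii), every $P_4$ that starts at $x$ and continues in $C$ meets $\tau(a)\cup\tau(b)$.

If $\tau(x)=\{c_0\}$, then $a\in R$, and the paths $(x,c_0,c_1,c_2)$ and $(x,c_0,c_4,c_3)$ show that $b\in D_0$. Both edges are then in the class (E2) with $i=0$. Otherwise we may assume that $\tau(x)=\{c_0,c_2\}$. The path $(x,c_0,c_4,c_3)$ shows that $c_4\in\tau(b)$. As $c_2$ is not adjacent to~$c_4$, we have $c_2\in\tau(a)$. Thus $a\in T_2$, $x\in D_1$ and $b\in T_4\cup D_0$, and both edges are in the class (E1) with $i=2$.\qed
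\end{proof}

Two adjacent strong edges need not be free in the same array. The next lemma compares their arrays. We use superscripts for the array $I$ and subscripts for the array~$J$.

\begin{lemma}\label{l-two}
Let $(a,b,x)$ be a path whose vertices are members of two mutually uniform arrays $I$ and~$J$. Suppose that $ab$ is free and $x$ sees $b$ on the right in~$I$, and that $bx$ is free and $a$ sees $b$ on the right in~$J$. Then the path $(b,a,b_1)$ is free in an extension of~$I$, or the path $(b,x,b^1)$ is free in an extension of~$J$.
\end{lemma}

\begin{proof}
We first show that $b^i$ and $b_j$ are non-adjacent for all $i,j\neq 0$. Otherwise $\tau(b)=\emptyset$, and $(a^i,b^i,b_j,b^{2i})$ is a $P_4$ whose last three vertices are in~$R$. So $a\in R$, and similarly $x\in R$. For $k<\min\{i,j,0\}$, the $5$-cycle $(b,x^k,b^i,b_j,a_k)$ then lies in the bipartite set~$R$, a contradiction.

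The path $(a^1,b^1,x,b,a,b_1,x_1)$ must have a chord, and the only candidates are $a^1x_1$, $a^1b_1$ and~$b^1x_1$. If $a^1x_1$ is an edge, then $(a,b,x,b^1,a^1,x_1,a^2)$ is a~$P_7$. If both $a^1b_1$ and $b^1x_1$ are edges, then $(a^2,b_1,a,b,x,b^1,x_2)$ is a~$P_7$. By symmetry, we may assume that $b^1x_1$ is the only chord. We claim that $b_1$ sees neither $a$ nor $b$ in~$I$; adding $b_1$ to $I$ then completes the proof.

If the claim fails, then $b_1$ is adjacent to~$a^{-1}$. The vertex $x_2$ is anticomplete to $\{a,b\}$ and sees $b$ on the right in~$I$. By Lemma~\ref{l-edge}(i), applied in an extension of~$I$, it is not adjacent to~$a^{-1}$. So the only possible chord of $(a^{-1},b_1,a,b,x,b^1,x_2)$ is $a^{-1}x$, and $x$ sees $a$ on the left. Thus $x^3$ is adjacent to $a$, $a^1$ and~$a^2$. It also shares the neighbour $b^3$ with $x_1$ and~$x_2$. Now $(a^2,x^3,a,b_1,x_1,b^1,x_2)$ is a~$P_7$, a contradiction.\qed
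\end{proof}

A path $(x,z,y)$ is {\em twisted in an array} if the edges $xz$ and $zy$ are free and $y$ sees~$x$. It is {\em twisted} if it is twisted in some array. This notion is symmetric in $x$ and~$y$.

\begin{lemma}\label{l-classes}
Let $(a,b,x)$ be a path such that $ab$ is strong. It is twisted if
\begin{enumerate}[(i)]
\item $bx$ is strong and is not in the class of~$ab$, or
\item $a\in D_i$, $b\in R$ and $x\in R\cup T_i$ for some~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the path is not twisted. Take an array $I$ in which $ab$ is free, and add~$x$. In both cases $\tau(a)\neq\tau(x)$, so the path is not free, by Lemma~\ref{l-types}(i). As it is not twisted either, $x$ sees~$b$, say on the right. In case~(ii), $(c_{i+3},c_{i+2},c_{i+1},a,b,x,b^1)$ is now a~$P_7$.

In case~(i), we obtain in the same way an array $J$ in which $bx$ is free and $a$ sees $b$ on the right. Make $I$ and $J$ mutually uniform and apply Lemma~\ref{l-two}. As $x$ is not adjacent to $b_1$ and $a$ is not adjacent to~$b^1$, either outcome contradicts Lemma~\ref{l-types}(ii).\qed
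\end{proof}

\section{Twisted Paths}\label{s-twisted}

We now show that, with one small exception, a twisted path cannot be continued by strong edges at both ends. In the first three lemmas, $(x,z,y)$ is twisted in an array~$I$.

\begin{lemma}\label{l-noflip}
No member of $I$ sees $x$ on one side and $z$ on the other.
\end{lemma}

\begin{proof}
Suppose that $u$ sees $z$ on the left and $x$ on the right. If $y$ sees $x$ on the left, then $(u^0,x^1,y^5,z^5,u^9,z^2,u^3)$ is a~$P_7$; here $u^3$ and $y^5$ share the neighbour~$x^4$. If $y$ sees $x$ only on the right, then $(u^0,x^2,y^1,z^1,u^9,z^3,y^3)$ is a~$P_7$; here $u^0$ and $y^3$ share the neighbour~$x^4$.\qed
\end{proof}

\begin{lemma}\label{l-nbr}
If a member $v\neq z$ of $I$ is adjacent to~$x$, then one of the following holds:
\begin{enumerate}[(a)]
\item there is a side on which both $v$ and $y$ see~$x$;
\item $v$ sees $z$ but not~$x$, and $vy$ is a free edge.
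\end{enumerate}
In particular, $v$ sees $x$ or~$z$.
\end{lemma}

\begin{proof}
First suppose that $v$ sees neither $x$ nor~$z$, so $(z,x,v)$ is free. Since $y$ sees~$x$, it is not mixed on this path, by Lemma~\ref{l-free}(ii). So $y$ is adjacent to~$v$. By Lemma~\ref{l-free}(i), $y$ does not see~$v$, and hence $(z,y,v)$ is also free. As $G$ has no twins, some vertex $u$ is adjacent to exactly one of $z,v$; add it to~$I$. One of $y^0,y^4$ is adjacent to $x^1$, $x^2$ and~$x^3$. So $u$ sees~$y$, by Lemma~\ref{l-free}(iii) for $(z,x,v)$. This contradicts Lemma~\ref{l-free}(ii) for $(z,y,v)$.

Thus $v$ sees $x$ or~$z$. By Lemma~\ref{l-edge}(ii), it does so on a side on which $y$ sees~$x$, say the left. Assume that (a) fails. Then $v$ sees $z$ on the left and, by Lemma~\ref{l-noflip}, does not see~$x$. For $i<j$, the vertices $y^i$ and $v^j$ share the neighbour~$z^i$, and $v^i$ and $y^j$ share the neighbour~$x^i$. So $v$ does not see~$y$.

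It remains to show that $v$ is adjacent to~$y$. Suppose not. If $v$ sees $z$ only on the left, then $(v^1,x^1,y^3,z^3,x^3,v^3,z^2)$ is a~$P_7$. If it sees $z$ on both sides, then $(y^1,z^1,v^2,z^3,v^1,z^2,y^2)$ is a~$P_7$.\qed
\end{proof}

\begin{lemma}\label{l-chain}
Suppose that $v$ satisfies (a) in Lemma~\ref{l-nbr} and that $xv$ is strong. Then some extension of $I$ has a free path $(x,z,x')$ such that $v$ is not adjacent to~$x'$.
\end{lemma}

\begin{proof}
Assume that $v$ and $y$ see $x$ on the right. Take an array $J$ in which $xv$ is free, add $z$ to it, and make $I$ and $J$ mutually uniform. Then $Q=(v,x,z,y,x^1)$ is a $5$-cycle. By Lemma~\ref{l-c5}, the path $(v,x,z)$ is not free in~$J$, so $z$ sees $x$ or $v$ in~$J$.

Suppose that $z$ sees $x$ in~$J$, say on the right. Apply Lemma~\ref{l-two} to the path $(z,x,v)$. The path $(x,v,x^1)$ lies in~$Q$, so it is not free in any array. Hence $(x,z,x_1)$ is free in an extension of~$I$, and we take $x'=x_1$.

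Otherwise $(v,x,z)$ is twisted in~$J$. The vertex $x^1$ is adjacent to $v$ but not to~$z$. By Lemma~\ref{l-nbr}, applied in an extension of~$J$, both $x^1$ and $z$ see $v$ on some side of~$J$, say the right. So $v_1$ and $v_2$ are adjacent to $z$ and see $x$ on the right in~$I$. Add them to~$I$. They do not see~$z$, by Lemma~\ref{l-noflip} and triangle-freeness. They do not see each other, since any two of their copies share a neighbour $x^k$ with $k$ large. Thus $(v_1,z,v_2)$ is free. It lies in the $5$-cycle $(v_1,z,v_2,z_1,x_1)$, contradicting Lemma~\ref{l-c5}.\qed
\end{proof}

\begin{lemma}\label{l-twisted}
Let $(x,z,y)$ be twisted, and let $xv$ and $yw$ be strong edges with $v,w\neq z$. Then the component of $z$ in the graph formed by the strong edges has four vertices.
\end{lemma}

\begin{proof}
Add $v$ and $w$ to an array in which the path is twisted. We apply Lemma~\ref{l-nbr} to $v$ and, with $x$ and $y$ exchanged, to~$w$.

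\medskip\noindent
{\bf Case 1.} {\em One of $v,w$, say~$v$, satisfies~(b).}\\
All edges of the cycle $(x,z,y,v)$ are free, and all of its three-vertex paths are twisted. Suppose that a strong edge leaves this cycle. By symmetry it is an edge~$xv'$; add $v'$ to the array. If $v'$ satisfies~(a), then Lemma~\ref{l-chain} gives a neighbour $x'\neq x$ of $z$ that sees neither $z$ nor~$x$. This contradicts Lemma~\ref{l-nbr} for $(z,x,v)$. So $v'$ satisfies~(b). By Lemma~\ref{l-edge}(ii), there is a side on which both $v$ and $v'$ see~$z$, so they do not see each other. Then $v'$ sees neither $x$ nor~$v$, contradicting Lemma~\ref{l-nbr} for $(x,v,y)$. Hence the cycle is the component of~$z$.

\medskip\noindent
{\bf Case 2.} {\em Both $v$ and $w$ satisfy~(a).}\\
We derive a contradiction. By two applications of Lemma~\ref{l-chain}, we may assume that there are free paths $(x,z,x')$ and $(y,z,y')$ with $vx',wy'\notin E(G)$. By Lemma~\ref{l-free}(ii), $v$ sees $x$ on exactly one side, $w$ sees $y$ on exactly one side, and neither sees~$z$. By Lemma~\ref{l-free}(i), each of $y,y'$ sees each of $x,x'$ on exactly the sides on which $y$ sees~$x$.

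Suppose that $y$ sees $x$ on only one side, say the left. Then so does~$v$, and $(x'^2,z^2,x^2,v^2,x^1,z^1,y^1)$ is a~$P_7$; here $v^2$ and $y^1$ share the neighbour~$x^0$. So $y$ sees $x$ on both sides. Now every copy of $v$ shares a neighbour $x^k$ with every copy of $y$ or~$y'$, and is therefore not adjacent to it. Similarly, no copy of $w$ is adjacent to a copy of $x$ or~$x'$.

We may assume that $w$ sees $y$ on the left. The following table gives a $P_7$ in each of the remaining possibilities.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l@{\qquad}l}
v\text{ sees }x\text{ on the left} & v^0w^1\notin E(G) & (w^1,y^0,x^2,z^2,y^2,x^0,v^0)\\
v\text{ sees }x\text{ on the left} & v^0w^1\in E(G) & (w^1,v^0,w^3,y^2,x^5,y^4,x^2)\\
v\text{ sees }x\text{ on the right} & vw\notin E(G) & (v^2,x^2,y^1,w^2,y^2,x^1,y'^2)\\
v\text{ sees }x\text{ on the right} & vw\in E(G) & (x'^2,y^3,x^1,y'^2,x^3,v^2,w^2)
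\end{array}
\]
This contradiction completes the proof.\qed
\end{proof}

\section{Classifying Classes of $(K_r,P_t)$-Free Graphs}\label{s-class}

We first transfer the results of the last two sections to finite graphs. Enumerate as $\varphi_1,\varphi_2,\ldots$ all formulas whose variables are arranged in a sequence of pairs. An edge of a pointed graph is {\em $n$-strong} if it is the middle edge $a^0b^0$ of an induced matching $(a^ib^i)_{-n\leq i\leq n}$ such that each of $\varphi_1,\ldots,\varphi_n$ has the same truth value on all increasing subsequences of $(a^i,b^i)_i$ of the appropriate length. We use three properties of this notion.
\begin{enumerate}[(S1)]
\item For each $n$ it is expressed by a formula, and $(n+1)$-strong edges are $n$-strong.
\item In an $\aleph_1$-saturated pointed graph, an edge that is $n$-strong for all $n$ is strong.
\item By Ramsey's Theorem, there is a number $m(n)$ such that every induced matching with $m(n)$ edges contains an $n$-strong edge.
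\end{enumerate}
An {\em $n$-component} is a component of the spanning subgraph formed by the $n$-strong edges. Its {\em core} is the set of its vertices that are incident with at least two $n$-strong edges.

\begin{lemma}\label{l-core}
There is a constant $n$ such that, in every finite pointed graph~$G$, the core of every $n$-component with at least five vertices induces a bipartite subgraph of~$G$.
\end{lemma}

\begin{proof}
An {\em $n$-obstruction} consists of a path $(a,b,x)$, vertices $v,w\neq b$ and a five-vertex tree containing~$b$, such that $ab$, $av$, $xw$ and all edges of the tree are $n$-strong, and either
\begin{enumerate}[(i)]
\item $bx$ is $n$-strong and is not in the class of~$ab$, or
\item $a\in D_i$, $b\in R$ and $x\in R\cup T_i$ for some~$i$.
\end{enumerate}
Suppose that for every $n$ some pointed graph has an $n$-obstruction. By (S1), we may assume that the shape of the tree and the choice of (i) or (ii) do not depend on~$n$. By compactness, some pointed graph has a configuration that is an $n$-obstruction for all $n$ simultaneously. Pass to an $\aleph_1$-saturated elementary extension. By (S2) and Lemma~\ref{l-classes}, the path $(a,b,x)$ is twisted. This contradicts Lemma~\ref{l-twisted}. So we can fix $n$ such that no pointed graph has an $n$-obstruction.

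Let $Z$ be the core of an $n$-component with at least five vertices. We may assume that $|Z|\geq 2$. The $n$-strong edges inside $Z$ form a connected graph on~$Z$. As there is no obstruction of type~(i), they all belong to the same class. We show that $Z$ is bipartite in each case.

For (E1) and (E3), the two sets defining the class are independent, as each lies in the neighbourhood of a vertex of~$C$. For (E5), we have $Z\subseteq R$. For (E4), the set $Z\cap R$ is independent: if $b,b'\in Z\cap R$ were adjacent and $a\in T_i$ were a neighbour of~$b$, then $(b',b,a,c_i,c_{i+1},c_{i+2},c_{i+3})$ would be a~$P_7$.

For (E2), the sets $D_i$ and $T_i$ are independent. Suppose that $b\in Z\cap R$ is adjacent to $x\in Z\cap(R\cup T_i)$. There are $n$-strong edges $ab$ and $xw$ with $a,w\in Z\cap D_i$. As $a$ is in the core, there is an $n$-strong edge $av$ with $v\neq b$. This gives an obstruction of type~(ii), a contradiction.\qed
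\end{proof}

We are now ready to prove our main result. In its last step we pass from induced matchings of $G$ to induced matchings of a cut, as in the comparison of sim-width and mim-width in~\cite{KKST17}.

\begin{theorem}\label{t-main}
The mim-width of the class of $(K_3,P_7)$-free graphs is bounded and quickly computable.
\end{theorem}

\begin{proof}
Let $G$ be $(K_3,P_7)$-free. We may assume that $G$ is connected and has no twins. By Lemma~\ref{l-c7} and Theorem~\ref{t-bip}, we may also assume that it contains a $5$-cycle~$C$, so it is a pointed graph. Let $n$ be the constant of Lemma~\ref{l-core}, and let $m=m(n)$. By (S1), the $n$-strong edges can be found in polynomial time.

We build a tree for each $n$-component~$H$. If $H$ has at most four vertices, any tree will do. Otherwise let $Z$ be its core. Every vertex of $H$ outside $Z$ is joined by its only $n$-strong edge to a vertex of~$Z$, so $H$ is partitioned into stars centred at the vertices of~$Z$. By Lemma~\ref{l-core} and Theorem~\ref{t-bip}, we can find a decomposition of $G[Z]$ of width at most~$4$. We replace each of its leaves by an arbitrary binary tree on the corresponding star. Finally, we join the trees of the $n$-components arbitrarily.

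Let $X$ be a cluster, and let $M$ be an induced matching of $G$ in which every edge has exactly one end in~$X$. If $X$ is a union of $n$-components, then $M$ has no $n$-strong edge. If $X$ lies inside a star or inside an $n$-component with at most four vertices, then $M$ has at most two. Otherwise $X$ is a union of stars of one $n$-component. The $n$-strong edges of $M$ then lie inside its core, so there are at most four. By (S3), at most $m-1$ edges of $M$ are not $n$-strong. Hence $|M|\leq m+3$.

The five sets $N(c_i)$ and the bipartite set $R$ cover~$V(G)$, so $G$ has a proper $7$-colouring. Take an induced matching in the graph of the cut defined by~$X$, and group its edges by the colours of their ends inside and outside~$X$. Each of the at most $49$ groups is an induced matching of~$G$. Therefore $\cutmim(X)\leq 49(m+3)$.\qed
\end{proof}

The {\em paw} is a triangle with a pendant edge. Olariu~\cite{Ol88} proved that every connected paw-free graph is triangle-free or complete multipartite. A complete multipartite graph without twins is a clique, so we obtain the following extension.

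\begin{corollary}\label{c-paw}
The mim-width of the class of $(\mathrm{paw},P_7)$-free graphs is bounded and quickly computable.
\end{corollary}

We can now answer the question from the introduction.

\begin{theorem}\label{t-dichotomy}
Let $r,t\geq 1$.
\begin{enumerate}[(i)]
\item The class of $(K_r,P_t)$-free graphs has bounded mim-width if and only if $r\leq 2$, or $t\leq 5$, or $r=3$ and $t\leq 7$.
\item The class of $P_t$-free bipartite graphs has bounded mim-width if and only if $t\leq 7$.
\end{enumerate}
In all bounded cases the mim-width is quickly computable.
\end{theorem}

\begin{proof}
If $r\leq 2$, the graphs have no edges. The case $t\leq 5$ was proved in~\cite{BHMP22}. The other bounded cases follow from Theorems~\ref{t-bip} and~\ref{t-main}. Each remaining class contains all $(K_4,P_6)$-free graphs or all $P_8$-free bipartite graphs, and both of these classes have unbounded mim-width~\cite{BHMPP22}.\qed
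\end{proof}

\section{Consequences for Domination and Induced Matchings}\label{s-alg}

Let $\sigma$ and $\rho$ be finite or co-finite sets of non-negative integers. A set $D$ of vertices is a {\em $(\sigma,\rho)$-set} if $|N(v)\cap D|\in\sigma$ for all $v\in D$ and $|N(v)\cap D|\in\rho$ for all $v\notin D$. Examples are dominating sets, total dominating sets, independent dominating sets and the vertex sets of induced matchings. Given a decomposition of constant mim-width, a $(\sigma,\rho)$-set of minimum or maximum size can be found in polynomial time~\cite{BV13,BTV13}. The same is true with vertex weights, for connected $(\sigma,\rho)$-sets, and for {\sc Node-Weighted Steiner Tree}~\cite{BDJ23,BK21}. Combining these results with Corollary~\ref{c-paw} gives the following.

\begin{corollary}
For all fixed finite or co-finite $\sigma$ and~$\rho$, a (connected) $(\sigma,\rho)$-set of minimum or maximum weight in a $(\mathrm{paw},P_7)$-free graph can be found in polynomial time, if one exists. In particular, {\sc Dominating Set}, {\sc Total Dominating Set}, {\sc Connected Dominating Set}, {\sc Weighted Independent Dominating Set} and {\sc Induced Matching} are polynomial-time solvable for $(K_3,P_7)$-free graphs. So is {\sc Node-Weighted Steiner Tree}.
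\end{corollary}

\section{Conclusions}

We have proved that the mim-width of $(K_3,P_7)$-free graphs is bounded and quickly computable, which completes the classification for $(K_r,P_t)$-free graphs. Our bound is $4$ for bipartite graphs, but in general it comes from compactness and Ramsey's Theorem, and we have not made it explicit. It would be interesting to know the best constants. A natural next step is to determine all graphs $H$ for which $H$-free bipartite graphs have bounded mim-width, and to decide whether the answer is the same for $(K_3,H)$-free graphs.

\begin{thebibliography}{99}

\bibitem{BV13} R.~Belmonte and M.~Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. {\em Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BDJ23} B.~Bergougnoux, J.~Dreier and L.~Jaffke. A logic-based algorithmic meta-theorem for mim-width. In {\em Proc. SODA 2023}. arXiv:2202.13335.

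\bibitem{BK21} B.~Bergougnoux and M.~M. Kant\'e. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. {\em SIAM J. Discrete Math.}, 35, 2021. arXiv:1805.11275.

\bibitem{BCGMSSZ21} F.~Bonomo-Braberman, M.~Chudnovsky, J.~Goedgebeur, P.~Maceli, O.~Schaudt, M.~Stein and M.~Zhong. Better 3-coloring algorithms: excluding a triangle and a seven vertex path. {\em Theoret. Comput. Sci.}, 850, 2021. arXiv:1410.0040.

\bibitem{BKM06} A.~Brandst\"adt, T.~Klembt and S.~Mahfud. $P_6$- and triangle-free graphs revisited: structure and bounded clique-width. {\em Discrete Math. Theor. Comput. Sci.}, 8:173--188, 2006.

\bibitem{BM18} A.~Brandst\"adt and R.~Mosca. Maximum weight independent sets for ($P_7$,triangle)-free graphs in polynomial time. {\em Discrete Appl. Math.}, 236, 2018. arXiv:1511.08066.

\bibitem{BCM15} J.~Brault-Baron, F.~Capelli and S.~Mengel. Understanding model counting for $\beta$-acyclic CNF-formulas. In {\em Proc. STACS 2015}.

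\bibitem{BHMPP22} N.~Brettell, J.~Horsfield, A.~Munaro, G.~Paesani and D.~Paulusma. Bounding the mim-width of hereditary graph classes. {\em J. Graph Theory}, 99:117--151, 2022.

\bibitem{BHMP22} N.~Brettell, J.~Horsfield, A.~Munaro and D.~Paulusma. List $k$-colouring $P_t$-free graphs: a mim-width perspective. {\em Inform. Process. Lett.}, 173, 2022. arXiv:2008.01590.

\bibitem{BTV13} B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. {\em Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{CCKPR24} M.~Chudnovsky, J.~Czy\.zewska, K.~Kluk, M.~Pilipczuk and P.~Rz\k{a}\.zewski. Sparse induced subgraphs in $P_7$-free graphs of bounded clique number. arXiv:2412.14836, 2024.

\bibitem{DLRR12} K.~K. Dabrowski, V.~V. Lozin, R.~Raman and B.~Ries. Colouring vertices of triangle-free graphs without forests. {\em Discrete Math.}, 312:1372--1385, 2012.

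\bibitem{DP16} K.~K. Dabrowski and D.~Paulusma. Clique-width of graph classes defined by two forbidden induced subgraphs. {\em Comput. J.}, 59:650--666, 2016.

\bibitem{DMST23} J.~Dreier, N.~M\"ahlmann, S.~Siebertz and S.~Toru\'nczyk. Indiscernibles and flatness in monadically stable and monadically NIP classes. In {\em Proc. ICALP 2023}.

\bibitem{FHMV04} J.-L. Fouquet, M.~Habib, F.~de~Montgolfier and J.-M. Vanherpe. Bimodular decomposition of bipartite graphs. In {\em Proc. WG 2004}.

\bibitem{KKST17} D.~Y. Kang, O.~Kwon, T.~J.~F. Str{\o}mme and J.~A. Telle. A width parameter useful for chordal and co-comparability graphs. {\em Theoret. Comput. Sci.}, 704:1--17, 2017.

\bibitem{LV08} V.~V. Lozin and J.~Volz. The clique-width of bipartite graphs in monogenic classes. {\em Internat. J. Found. Comput. Sci.}, 19:477--494, 2008.

\bibitem{LZ17} V.~Lozin and V.~Zamaraev. The structure and the number of $P_7$-free bipartite graphs. {\em European J. Combin.}, 65, 2017. Numbering as in arXiv:1607.08782.

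\bibitem{MY23} A.~Munaro and S.~Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. {\em Theoret. Comput. Sci.}, 955, 2023. arXiv:2205.15160.

\bibitem{Ol88} S.~Olariu. Paw-free graphs. {\em Inform. Process. Lett.}, 28:53--54, 1988.

\bibitem{TZ12} K.~Tent and M.~Ziegler. {\em A Course in Model Theory}. Cambridge University Press, 2012.

\bibitem{Va12} M.~Vatshelle. {\em New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

\end{thebibliography}
\end{document}
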